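\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\al}{{\alpha}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand\C{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\def\Tr{\operatorname{Tr}}
\def\Sp{\operatorname{Sp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic codes with two primitive nonzeros]
{On the minimum distance of binary cyclic codes with two primitive nonzeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m=2t$ and $\gcd(d,2^m-1)=1$. Sarwate conjectured that $\Tr(x^d)$ has a Walsh coefficient at least $2^{t+1}$ over $\F_{2^m}$. Feng, Leung and Xiang found one exceeding $2^t+2^{\lfloor t/2\rfloor}$. For every $d$, we raise this bound to $2^t+\sqrt5\cdot 2^{t/2}$ when $t\geq 6$, and to $2^t+3\cdot 2^{t/2}$ when $t$ is even and large. We improve the exponent $t/2$ for several classes of $d$. We also prove the conjecture whenever $d\equiv \pm A/B$ with $A,B$ odd and coprime and $4(A+B)^7\leq 2^t$.
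\end{abstract}
\maketitle

\section{Introduction}

We study the words of low weight in binary cyclic codes having two primitive nonzeros. Let $\F$ be the field with $q=2^m$ elements, $\al$ a generator of $\F^*$, and $\Tr$ the absolute trace of $\F$. Let $d$ be prime to $q-1$ and not congruent to a power of $2$ modulo $q-1$. The cyclic code $\C_d$ with nonzeros $\al^{-1}$ and $\al^{-d}$ consists of the words $(\Tr(bx^d+ax))_{x\in\F^*}$, $a,b\in\F$. Its nonzero weights are the numbers $(q-W_d(a))/2$, where
\[
W_d(a)=\sum_{x\in\F}(-1)^{\Tr(x^d+ax)},\quad a\in\F,
\]
are the {\it Walsh coefficients} of $\Tr(x^d)$. An upper bound for the minimum distance of $\C_d$ is thus the same as a lower bound for $\max_a W_d(a)$. The following conjecture is attributed to Sarwate in \cite{FLX}. Its version for $|W_d(a)|$ goes back to \cite{SP}.

\begin{conj}\label{conj}
If $m=2t$, then $\C_d$ has minimum distance at most $2^{m-1}-2^t$. Equivalently, $W_d(a)\geq 2^{t+1}$ for some $a\in\F^*$.
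\end{conj}

The conjecture is known for $d=-1$ by Lachaud and Wolfmann \cite{LW}, and for the Niho exponents by Charpin \cite{PC}. Feng, Leung and Xiang \cite{FLX} proved it for $d=1+2^i+2^{i+t}$, and for those $d$ whose Walsh coefficients are all divisible by $2^t$. For arbitrary $d$ they showed that
\begin{equation}\label{old}
\max_a W_d(a)>2^t+2^{\lfloor t/2\rfloor}.
\end{equation}
To our knowledge, (\ref{old}) has not been improved. Sidel'nikov's bound gives a coefficient of absolute value about $\sqrt2\cdot 2^t$, but it does not control the sign, so it does not bound the minimum distance. See \cite{DK} for a survey.

In Section 2 we replace the second term of (\ref{old}) by $\sqrt5\cdot2^{t/2}$, for all $d$ and all $t\geq 6$. As in \cite{FLX}, we look at $W_d$ on the subfield of order $2^t$ and use a certain counting function whose values are even. The new ingredient is the whole multiplicative autocorrelation of this function, which satisfies a congruence modulo $4$. In Section 3 we obtain $3\cdot 2^{t/2}$ for all $d$ when $t$ is even and large. There we also obtain second terms of order $2^{2t/3}$ and $2^{7t/10}$ under hypotheses on $d$. In Section 4 we prove Conjecture \ref{conj} for all $d\equiv\pm A/B$ with $A+B$ at most a constant times $2^{t/7}$. We do not prove the conjecture in general: for unrestricted $d$, our gain over (\ref{old}) is a constant factor in the second term.

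From now on $m=2t$ with $t\geq2$, and we write
\[
Q=2^t,\quad n=Q-1,\quad L=\F_Q,\quad T(x)=x+x^Q.
\]
The canonical additive character of $L$ is denoted by $\psi$. Unless stated otherwise, sums over $a,c,g,h$ run through $L^*$. In Sections 2 and 3 we bound from below the quantity
\[
\lambda:=\max_{a\in L^*}W_d(a)-Q.
\]
The minimum distance of $\C_d$ is at most $2^{m-1}-2^{t-1}-\lambda/2$, and $\lambda\geq Q$ implies Conjecture \ref{conj} for $d$.

\section{A new upper bound for the minimum distance of $\C_d$}

We begin with standard facts about the Walsh coefficients over the subfield,
\[
w(a)=\sum_{u\in L}\psi(u^d+au),\quad a\in L.
\]

\begin{lemma}\label{known}
(1) We have $w(0)=0$ and $\sum_h w(h)=Q$. For $a,b\in L^*$, the sum $\sum_h w(ah)w(bh)$ is $Q^2$ if $a=b$, and $0$ otherwise.

(2) For every real $z$,
\[
\sum_h\big(w(h)^2-z^2\big)^2\geq \frac{Q^3(Q-2)}{n}.
\]

(3) Let $t$ be even and $H=\F_{2^{t/2}}^*$. Then $\sum_{a\in cH}w(a)$ is $Q$ if $c\in H$, and $0$ if $c\in L^*\setminus H$.
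\end{lemma}

\begin{proof}
Part (1) follows from orthogonality of characters. Part (3) is \cite[Lemma 2.1(2)]{FLX} for the field $L$. For (2), let $\delta_g$ be the number of $u\in L$ with $u^d+(u+1)^d=g$. Then $\sum_h w(h)^4=Q^2\sum_g\delta_g^2$; see \cite[\S7]{DK}. The $\delta_g$ are even and add up to $Q$, so $\sum_h w(h)^4\geq 2Q^3$. The sum in (2) is smallest when $z^2=Q^2/n$, and so it is at least $2Q^3-Q^4/n$.
\end{proof}

For $g\in L$, let
\[
N(g)=|\{x\in\F\mid T(x)=1,\ T(x^d)=g\}|.
\]
Up to a scaling, these are the multiplicities $a_g$ of \cite{FLX}. Each $N(g)$ is even, because $x\mapsto x^Q$ acts without fixed points on the set being counted. Also $N(0)=0$, because $x^d\in L$ only when $x\in L$. Hence $\sum_gN(g)=Q$. We define three functions on $L^*$ by
\[
\eps(h)=N(h^{-d})-1,\qquad Y(a)=\frac{W_d(a)}{Q}-1,\qquad C(c)=\sum_h\eps(h)\eps(ch).
\]
The values of $\eps$ are odd integers with sum $1$. We say that $\eps$ is {\it ideal} if it takes only the values $\pm1$ and $C(c)=-1$ for all $c\neq1$.

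\begin{lemma}\label{transform}
(1) For $a,h\in L^*$, we have $4\mid W_d(a)$ and
\[
Y(a)=\frac1Q\sum_h\eps(h)w(ah),\qquad \eps(h)=\frac1Q\sum_aY(a)w(ah).
\]

(2) We have $\sum_aY(a)=1$, and $\sum_aY(a)Y(ca)=C(c)$ for all $c\in L^*$.

(3) Either $\eps$ is ideal, or $C(c)\leq-5$ for some $c\in L^*$.
\end{lemma}

\begin{proof}
For $a\in L$ we have $W_d(a)=\sum_{x\in\F}\psi(T(x^d)+aT(x))$. Each $x\in L$ contributes $1$. Every other $x$ is uniquely of the form $uy$ with $u\in L^*$ and $T(y)=1$. Therefore
\[
W_d(a)=Q+\sum_gN(g)\sum_{u\in L^*}\psi(gu^d+au)=\sum_hN(h^{-d})w(ah).
\]
Both factors in the last sum are even. By Lemma \ref{known}(1), the matrix $(w(ah)/Q)_{a,h\in L^*}$ is symmetric and orthogonal, with row sums $1$. This gives (1). Substituting the formula for $Y$ and using Lemma \ref{known}(1) again gives (2).

For (3), note that
\[
C(c)=\sum_hN(h^{-d})N((ch)^{-d})-2Q+n\equiv-1\pmod 4.
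\]
Suppose that no value of $C$ is $\leq-5$. Then $C(c)\geq-1$ for all $c$. Since $\eps$ is odd, $C(1)\geq n$. Hence
\[
1=\Big(\sum_h\eps(h)\Big)^2=\sum_cC(c)\geq n-(n-1)=1.
\]
Equality must hold throughout, so $\eps$ is ideal.
\end{proof}

Put
\[
\eta=\frac\lambda Q=\max_a Y(a),\qquad \mu(a)=\eta-Y(a),\qquad \Lambda=\sum_a\mu(a),\qquad s=n\eta^2-2\eta.
\]
Then $\eta>0$, $\mu\geq0$ and $\Lambda=n\eta-1$. It follows that
\begin{equation}\label{Lam}
\Lambda^2=ns+1,\qquad \lambda=\Lambda+1+\eta,\qquad s\leq\lambda^2/Q.
\end{equation}
Lemma \ref{transform}(2) gives the basic inequality
\begin{equation}\label{key}
0\leq\sum_a\mu(a)\mu(ca)=s+C(c),\quad c\in L^*.
\end{equation}
In both cases of Lemma \ref{transform}(3) we get $s\geq1$. Hence
\begin{equation}\label{first}
\lambda>1+\sqrt Q>\frac{Q}{\sqrt n},\qquad \sum_a\mu(a)^2\geq n+s\geq Q.
\end{equation}
This already contains (\ref{old}). If $\eps$ is not ideal, then (\ref{key}) gives $s\geq5$, so it remains to study the ideal case. Fix a point $a_0$ at which $\mu$ is largest, and put
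\[
\rho=\mu(a_0),\qquad \tau=\sum_{a\neq a_0}Y(a)^2.
\]

\begin{lemma}\label{ideal}
Suppose that $\eps$ is ideal. Then

(1) $\mu(a)\leq(s-1)/\rho$ for all $a\neq a_0$, and $\rho^2\geq n+s-(s-1)^2$;

(2) $Q(Q-2)\leq\tau\,(\lambda+Q/\sqrt n)^2$.
\end{lemma}

\begin{proof}
(1) Taking $c=a/a_0$ in (\ref{key}) gives $\rho\mu(a)\leq s-1$. Taking $c=1$ gives $n+s=\sum_a\mu(a)^2\leq\rho\Lambda$. Therefore
\[
n+s-\rho^2\leq\frac{s-1}{\rho}(\Lambda-\rho)\leq(s-1)\Big(\frac{\Lambda^2}{n+s}-1\Big)=(s-1)^2\,\frac{n-1}{n+s}\leq(s-1)^2.
\]

(2) We first bound $w$. For $b\in L^*$, Lemma \ref{transform}(1) gives
\[
\sum_aY(a)\eps(b/a)=\frac1Q\sum_hw(h)C(h/b)=w(b)-1.
\]
Thus $w(b)=1+\eta-\sum_a\mu(a)\eps(b/a)$, and so $|w(b)|\leq1+\eta+\Lambda=\lambda$.

Let $z=\frac1n\sum_h|w(h)|$. By the Cauchy--Schwarz inequality, $z\leq Q/\sqrt n$. Since $|\eps|=1$, we have $nz\geq Q|Y(a_0)|$ and $Y(a_0)^2=n-\tau$. Hence
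\[
\sum_h(|w(h)|-z)^2=Q^2-nz^2\leq\frac{Q^2\tau}{n}.
\]
It follows that $\sum_h(w(h)^2-z^2)^2\leq(\lambda+z)^2Q^2\tau/n$. Comparing with Lemma \ref{known}(2) proves (2).
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $m=2t$ with $t\geq6$, and let $\gcd(d,2^m-1)=1$. Then there is an $a\in L^*$ with
\[
W_d(a)>2^t+1+\sqrt{5\cdot2^t-4}>2^t+\sqrt5\cdot2^{t/2}.
\]
In particular, the minimum distance of $\C_d$ is less than $2^{m-1}-2^{t-1}-\sqrt5\cdot2^{t/2-1}$.
\end{thm}

\begin{proof}
By (\ref{Lam}), it is enough to show that $s\geq5$. Suppose that $s<5$. Then $\eps$ is ideal, by (\ref{key}) and Lemma \ref{transform}(3). Since $1\leq s<5$ and $n\geq63$, Lemma \ref{ideal}(1) gives $\rho^2\geq n-11\geq\frac{52}{63}n$. Using $s<n\eta^2$, we obtain for $a\neq a_0$
\[
\mu(a)^2\leq\frac{(s-1)^2}{s}\cdot\frac{s}{\rho^2}\leq\frac{16}{5}\cdot\frac{63}{52}\,\eta^2<4\eta^2.
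\]
So $|Y(a)|\leq\eta$ for $a\neq a_0$, and $\tau\leq(Q-2)\eta^2$. Lemma \ref{ideal}(2) now yields
\begin{equation}\label{contra}
1\leq Q\,\eta^2\,(\eta+n^{-1/2})^2.
\end{equation}
On the other hand, for $n\geq63$,
\[
\eta\sqrt n=\frac{\Lambda+1}{\sqrt n}<\frac{1+\sqrt{5n+1}}{\sqrt n}<2.37.
\]
The right side of (\ref{contra}) is therefore less than $(2.37\cdot3.37)^2Q/n^2<64Q/n^2$, which is less than $1$ for $t\geq7$. If $t=6$, the same estimate gives $\lambda<20$. As $4\mid\lambda$, we get $\eta\leq1/4$, and the right side of (\ref{contra}) is at most $4(\frac14+\frac17)^2<1$. In both cases we have a contradiction.
\end{proof}

\noindent{\bf Remarks.} (1) Suppose that $W_d(a)\geq-\kappa Q$ for all $a\in L$, where $\kappa\geq0$. Then $\lambda\geq Q/(\kappa+2)$. Indeed, we may assume $\eta\leq1$. Then $\rho\leq\kappa+2$, and $Q\leq\rho\Lambda\leq\rho\lambda$ by (\ref{first}).

(2) For $d=-1$, the formula for Kloosterman sums over a quadratic extension reads $W_d(a)=2Q+2w(a)-w(a)^2$ for $a\in L^*$, and $4\mid w(a)$. In this case $\lambda\geq Q$ says exactly that $w$ vanishes somewhere on $L^*$. This is true by \cite{LW}, where it is deduced from the theory of elliptic curves.

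\section{Sharper bounds}

We first use a third moment. Let
\[
\Delta=\sum_gN(g)(N(g)-2)=C(1)-n,\qquad V=|\{u\in L\mid u^d+(u+1)^d=1\}|.
\]
The number of $b\in\F\setminus L$ with $b^d+(b+1)^d\in L$ is $Q+\Delta$. To see this, observe that $b\mapsto(b/T(b),(b+1)/T(b))$ maps these $b$ bijectively onto the pairs $x\neq y$ with $T(x)=T(y)=1$ and $T(x^d)=T(y^d)$. The proof of (\ref{old}) in \cite{FLX} rests on $\Delta\geq0$. The next theorem gives $\lambda\geq c\,Q^{2/3}$ as soon as $\Delta$ is of order $Q$. Its proof takes the cube of a positive definite function, a device also used for the second eigenvalue of dense regular graphs; see \cite{Ba,RST}.

\begin{thm}\label{cube}
Let $\Theta=\sum_gN(g)(N(g)-1)(N(g)-2)$. Then $\Theta\geq3\Delta$, and
\[
(\lambda+1)^3\geq n\Theta+\frac{nQ(V-2)}{\lambda}.
\]
\end{thm}

\begin{proof}
The first claim holds because every $N(g)$ is even. For $(u,v)\in L^2$, let $f(u,v)$ be the number of $x\in\F$ with $T(x)=u$ and $T(x^d)=v$. Then $f(0,0)=Q$, $f(u,v)=N(vu^{-d})$ if $uv\neq0$, and $f(u,v)=0$ otherwise. Define $G=1-f$ away from the origin, and $G(0,0)=\lambda+1$. Its Fourier transform $\widehat G(a,b)=\sum_{u,v\in L}G(u,v)\psi(au+bv)$ is
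\[
\widehat G(a,b)=\begin{cases}Q+\lambda,&\text{if }ab=0;\\ Q\mu(ab^{-1/d}),&\text{if }ab\neq0.\end{cases}
\]
In particular $\widehat G\geq0$. Since $\sum_h\eps(h)^3=\Theta+1$, we have
\[
(\lambda+1)^3+n-n\Theta=\sum_{u,v\in L}G(u,v)^3=Q^{-4}\sum_{\xi_1+\xi_2+\xi_3=0}\widehat G(\xi_1)\widehat G(\xi_2)\widehat G(\xi_3).
\]
We keep two disjoint families of terms on the right. As $|G|\geq1$ everywhere, the terms with $\xi_1=0$ contribute
\[
(Q+\lambda)Q^{-2}\sum_{u,v\in L}G(u,v)^2\geq n.
\]
Next, there are $n(V-2)$ triples $(u_1,u_2,u_3)$ in $L^*$ with $\sum u_i=\sum u_i^d=0$. The terms $\xi_i=(au_i,u_i^d)$, $a\in L^*$, that come from them contribute $n(V-2)Q^{-1}\sum_a\mu(a)^3$. By the Cauchy--Schwarz inequality and (\ref{first}), $\sum_a\mu(a)^3\geq Q^2/\Lambda\geq Q^2/\lambda$. The theorem follows.
\end{proof}

The ideal case has $\Delta=0$, but there Lemma \ref{ideal} gives an even better exponent.

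\begin{thm}\label{seven}
If $\eps$ is ideal, then $\lambda\geq\frac12Q^{7/10}$. The same bound holds for every $d$ that is congruent to a power of $2$ modulo $2^t+1$.
\end{thm}

\begin{proof}
Suppose that $\eps$ is ideal and $\lambda<\frac12Q^{7/10}$. Then $s\leq\lambda^2/Q\leq\sqrt Q/4$, so $\rho^2\geq15Q/16$ by Lemma \ref{ideal}(1). The same lemma and (\ref{first}) give
\[
\tau\leq n\eta^2+\sum_{a\neq a_0}\mu(a)^2\leq\frac{\lambda^2}{Q}+\frac{s\Lambda}{\rho}\leq3\lambda^3Q^{-3/2}.
\]
By Lemma \ref{ideal}(2) and (\ref{first}), $Q^2/2\leq4\tau\lambda^2\leq12\lambda^5Q^{-3/2}$. This contradicts $\lambda^5<Q^{7/2}/32$.

For the second statement, recall that $W_{2d}=W_d$. We may therefore assume $d=1+e(Q+1)$. If $T(x)=1$, then $T(x^d)=y^e$ with $y=x^2+x$, and $y$ runs twice through the elements of $L$ of absolute trace $1$. If $\gcd(e,n)=1$, it follows that $\eps(h)=-\psi(h^{-d/e})$, which is ideal. Otherwise $N$ is supported on a proper subgroup of $L^*$, and $C(c)=-Q-1$ for $c$ outside this subgroup. Then $s\geq Q+1$ by (\ref{key}), and $\lambda>Q$ by (\ref{Lam}).
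\end{proof}

We return to arbitrary $d$. When $t$ is even, the subfield of index $2$ in $L$ supplies one more parity condition.

\begin{thm}\label{even}
There is an absolute constant $t_0$ with the following property. If $m=2t$ with $t\geq t_0$ even, and $\gcd(d,2^m-1)=1$, then $W_d(a)>2^t+3\cdot2^{t/2}$ for some $a\in L^*$.
\end{thm}

\begin{proof}
Let $r=\sqrt Q$ and $H=\F_r^*$. We assume $\eta<3/(r-1)$ and derive a contradiction for large $r$. All implied constants are absolute. Note that $\lambda$ and $\Lambda$ are $O(r)$.

We first show that $\mu$ has a single large value. By Lemmas \ref{known}(3) and \ref{transform}(1),
\[
y(cH):=\sum_{a\in cH}Y(a)=\sum_{h\in c^{-1}H}\eps(h).
\]
This is a sum of $r-1$ odd integers, so it is odd. It is at most $(r-1)\eta<3$, so it is at most $1$. The numbers $1-y(cH)$ are thus nonnegative, and their sum over the $r+1$ cosets is $r$. The sum of $\mu$ over $cH$ is less than $2+(1-y(cH))$. Hence $\mu^*=\max(\mu-2,0)$ satisfies $\sum_a\mu^*(a)\leq r$, and
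\[
r^2\leq\sum_a\mu(a)^2\leq2\Lambda+\rho\sum_a\mu^*(a)\leq2\Lambda+\rho r.
\]
So $r-O(1)\leq\rho\leq r+2$. It follows that $\sum_{a\neq a_0}\mu^*(a)=O(1)$, so $\mu(a)=O(1)$ for $a\neq a_0$. Writing $Y_0=Y(a_0)$, we conclude that
\[
|Y_0|=r+O(1),\qquad\tau=O(r),\qquad\Delta=Y_0^2+\tau-n=O(r).
\]
Moreover, Theorem \ref{cube} gives $\Theta=O(r)$, whence $\max|\eps|=O(r^{1/3})$.

Now put $k(h)=Y_0w(a_0h)/Q$ and $E=\eps-k$. By Lemma \ref{transform}(1),
\[
E(h)=\frac1Q\sum_{a\neq a_0}Y(a)w(ah)=\frac1{Y_0}\sum_{a\neq a_0}Y(a)\big(\eps(ah/a_0)-E(ah/a_0)\big).
\]
The first expression shows that $\sum_hE(h)^2=\tau$. In the second we use $\sum_a|Y(a)|\leq n\eta+\Lambda=O(r)$ and the Cauchy--Schwarz inequality. This gives
\[
|E(h)|\leq\frac{O(r)\max|\eps|+\tau}{|Y_0|}=O(r^{1/3}).
\]
Hence $\max|k|=O(r^{1/3})$. Since $(|\eps|-1)^2\leq\eps^2-1$, we also have
\[
\sum_h(|k(h)|-1)^2\leq2\tau+2\Delta=O(r).
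\]
Together these give $\sum_h(k(h)^2-1)^2=O(r^{5/3})$. But by Lemma \ref{known}(2) with $z=Q/Y_0$, this sum is at least
\[
\frac{Y_0^4(Q-2)}{Qn}=r^2+O(r).
\]
This is impossible for large $r$.
\end{proof}

\noindent{\bf Remark.} Fix $K$. If $\lambda\leq K\sqrt Q$ and $t$ is large, the above results force the following: $\eps$ is not ideal, $C(c)\geq-K^2$ for all $c$, $\Delta=O(K^3\sqrt Q)$, and $V=O(K^4)$. We have not been able to exclude such exponents for large $K$.

\section{Conjecture \ref{conj} for $d=\pm A/B$ with $A$ and $B$ small}

In this section $A$ and $B$ are coprime odd positive integers. Let $k$ be a finite extension of $\F_4$ with canonical additive character $\chi_k$, and let $a\in k^*$. We consider two families of sums:
\begin{align*}
(+)\quad &S(k,a)=\sum_{x\in k}\chi_k(x^A+ax^B),&& A>B,\quad D=A-1;\\
(-)\quad &S(k,a)=\sum_{x\in k^*}\chi_k(x^{-A}+ax^B),&& D=A+B.
\end{align*}
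The curves $y^2+y=x^{\pm A}+ax^B$ have genus $D/2$. After half a Tate twist, their first cohomology groups form a lisse $\ell$-adic sheaf $\cF$ of rank $D$ on $\Gm/\F_4$. It is pure of weight $0$, and its Frobenius traces are $-S(k,a)/\sqrt{|k|}$. By the cup product, its arithmetic monodromy group lies in $\Sp_D$. Let $\Gamma$ be its geometric monodromy group.

\begin{lemma}\label{mono}
The sheaf $\cF$ is geometrically irreducible, tame at $0$, and has Swan conductor $A$ at $\infty$. In case $(+)$, $\Gamma$ is finite or equal to $\Sp_D$. In case $(-)$, $\Gamma=\Sp_D$.
\end{lemma}

\begin{proof}
Case $(+)$ is a known result of Katz and Tiep; see \cite[Chapter 10]{KT}, in particular Theorems 10.2.4 and 10.3.21. For $B=1$ see also \cite[Corollary 6]{RL}, which builds on work of Katz and \v Such.

Case $(-)$ follows by standard arguments, which we include. We have
\[
S(k,a)=\sum_{u^Bv^A=a^A}\chi_k(u+v).
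\]
By the Hasse--Davenport product formula, $\cF$ is therefore geometrically the pullback under $a\mapsto a^A$ of a Kloosterman sheaf $\cK$. The characters of $\cK$ are all those of order dividing $A$, together with all those of order dividing $B$. The trivial character occurs twice in this list, and every other character once. By \cite[Theorems 4.1.1 and 7.4.1]{GKM}, $\cK$ is tame at $0$, with one Jordan block for each distinct character. At $\infty$ it is totally wild with Swan conductor $1$, and so it is irreducible. This gives the claims about $\cF$ at $0$ and $\infty$. It also shows that a power of a generator of the inertia at $0$ acts as a transvection. Being unipotent, this transvection lies in $\Gamma^\circ$, which is also the identity component of the geometric monodromy group of $\cK$.

Suppose that $\cK$ is not isotypic under $\Gamma^\circ$. By Clifford theory, $\cK=\pi_*\mathcal G$ for a connected finite \'etale cover $\pi:U\to\Gm$ of degree greater than $1$. Here $\mathcal G$ has rank at least $2$, since one of the isotypic components carries a transvection. The Euler--Poincar\'e formula gives
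\[
-1=\chi_c(U,\mathcal G)\leq\operatorname{rank}(\mathcal G)\,\chi_c(U)\leq0,
\]
so $\chi_c(U)=0$. Thus $\pi$ is a Kummer cover. The list of characters of $\cK$ is then stable under multiplication by a nontrivial character, which is false.

So $\cK$ is isotypic under $\Gamma^\circ$. It is even irreducible under $\Gamma^\circ$, because a transvection moves only a line. By the Kazhdan--Margulis theorem \cite[Chapter 1]{ESDE}, a connected irreducible subgroup of $\Sp_D$ that contains a transvection is all of $\Sp_D$.
\end{proof}

\begin{thm}\label{height}
Let $m=2t$ and $\gcd(d,2^m-1)=1$. Suppose that $Bd\equiv\pm2^jA\pmod{2^m-1}$ for some $j\geq0$, where $A,B$ are coprime odd positive integers with $4(A+B)^7\leq2^t$. Then Conjecture \ref{conj} holds for $d$.
\end{thm}

\begin{proof}
Both $A$ and $B$ are prime to $q-1$; in particular neither is $3$. Since $W_{2d}=W_d$, we may take $j=0$. If $A=B=1$, then $d\equiv-1$, as $d$ is not a power of $2$, and this case is in \cite{LW}. So let $AB>1$. The exponents $d$ and $1/d$ have the same Walsh spectrum, so for the plus sign we may assume $A>B$. In both cases we now have $D\geq4$. Substituting $x^B$ for $x$ shows that, for $a\in\F^*$, $W_d(a)$ equals $S(\F,a)$ in case $(+)$ and $1+S(\F,a)$ in case $(-)$.

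Suppose first that $\Gamma$ is finite, so that we are in case $(+)$. The normalizer of a finite irreducible subgroup of $\Sp_D$ is finite. Hence the arithmetic monodromy group is finite, and the rational numbers $W_d(a)/Q$ are algebraic integers. So $Q\mid\lambda$, and $\lambda\geq Q$ by (\ref{first}). This is the divisibility argument of \cite{FLX}.

By Lemma \ref{mono}, we may now assume that both monodromy groups are $\Sp_D$. Put $R=A+B$ and $X(a)=S(\F,a)/Q$. Let $m_i$ be the dimension of the space of $\Sp_D$-invariants in the $i$-th tensor power of the standard representation. Then
\[
m_5=m_7=0,\qquad m_4=3,\qquad m_6\in\{14,15\}.
\]
The sheaf $\cF^{\otimes i}$ is tame at $0$, and its Swan conductor at $\infty$ is at most $iAD^{i-1}\leq iR^i$. Its $H^2_c$ has dimension $m_i\leq R^i$, and the Frobenius of $\F$ acts on it as $q$. By the Euler--Poincar\'e formula, its $H^1_c$ has dimension at most $(i+1)R^i$. The trace formula and Deligne's theorem \cite{De} now give
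\[
\Big|\sum_{a\in\F^*}X(a)^i-m_iq\Big|\leq8R^iQ,\qquad4\leq i\leq7.
\]
Consider the polynomial
\[
P(X)=(X-2)(X+2)^2X^4=X^7+2X^6-4X^5-8X^4.
\]
As $R\geq4$, we obtain
\[
\sum_{a\in\F^*}P(X(a))\geq(2m_6-8m_4)q-8Q(R^7+2R^6+4R^5+8R^4)>4q-16R^7Q\geq0.
\]
Since $P\leq0$ on $(-\infty,2]$, there is an $a\in\F^*$ with $X(a)>2$. For this $a$ we have $W_d(a)>2^{t+1}$, which completes the proof.
\end{proof}

\end{document}
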